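\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Kolmogorov-Vicsek equations with vanishing flux]{Global weak solutions for Kolmogorov-Vicsek type equations without a priori assumption on the flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbs}{\mathbb S}
\newcommand{\bbb}{\mathbb B}
\newcommand{\bbp}{\mathbb P}
\newcommand{\bbt}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We consider the kinetic Kolmogorov-Vicsek equation, in which particles of unit speed align with the normalized flux $J/|J|$. Global weak solutions were known only under the a priori assumption that $J$ never vanishes. We remove this assumption. For every nonnegative datum in $L^1\cap L^2$ and every observation kernel there is a global weak solution, the force being understood in Filippov's sense on the set $\{J=0\}$. In the whole space we prove that this set is negligible, so that the equation holds as written. This is done for Gaussian and for generic kernels, and for all rapidly decaying as well as generic data. We also show that the a priori assumption is false in general, and that in dimension $d\ge3$ uniqueness can be lost in finite time from smooth data whose flux is bounded away from zero.
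\end{abstract}
\maketitle

\section{Introduction}

The Vicsek model \cite{V} describes agents that move at constant speed and turn, up to noise, towards the mean direction of their neighbors. Degond and Motsch \cite{DM} proposed a time-continuous version and formally derived its mean-field limit, the kinetic Kolmogorov-Vicsek equation
\begin{equation}\label{main}
\begin{aligned}
&\partial_t f+\omega\cdot\nabla_x f=-\nabla_\omega\cdot(fF)+\mu\Delta_\omega f,\\
&F=\nu(\omega\cdot\Omega)(Id-\omega\otimes\omega)\Omega,\qquad \Omega=\frac{J(f)}{|J(f)|},\\
&J(f)=K*_x j(f),\qquad j(f)=\int_{\bbs^{d-1}}\omega f\,d\omega,\\
&f(x,\omega,0)=f_0(x,\omega),\qquad x\in U,\ \omega\in\bbs^{d-1},\ t>0 .
\end{aligned}
\end{equation}
Here $d\ge2$, and $U$ is $\bbr^d$ or $\bbt^d=(\bbr/2\pi\mathbb Z)^d$. The unknown $f$ is the density of particles with position $x$ and direction $\omega$, the constant $\mu>0$ is the strength of the noise, and $\nu$ is the interaction frequency. The observation kernel $K$ determines the flux $J$ seen by a particle. Vicsek's choice is the indicator function of a ball, and $K=\delta_0$ gives the local model of \cite{DM}. The direction $\Omega$ is a discontinuous function of $J$ at $J=0$, and no conservation law keeps $J$ away from this value.

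The singularity is absent when $\Omega$ is replaced by $J$. For that model, Bolley, Ca\~nizo and Carrillo \cite{BCC} justified the mean-field limit, and Frouvelle and Liu \cite{FL} analyzed the space-homogeneous dynamics. For the inhomogeneous Cauchy problem we refer to Briant and Meunier \cite{BM} and to Bouin and Frouvelle \cite{BF}.

For the normalized equation, Figalli, Kang and Morales \cite{FKM} proved global well-posedness in the space-homogeneous case, where a flux that is initially nonzero stays nonzero (see also \cite{KM}). In the inhomogeneous case, Gamba and Kang \cite{GK} obtained global weak solutions for $f_0\in L^1\cap L^\infty$ and $K\in L^1$ under the a priori assumption that solutions lie in the class
\[
\mathcal A=\{f\ :\ J(f)(x,t)\ne0\ \text{ for all } x\in U,\ t>0\}.
\]
They proved uniqueness on the torus among solutions with $|J|\ge\alpha>0$. They left as open problems the removal of the assumption and uniqueness in $\bbr^d$. Briant, Diez and Merino-Aceituno \cite{BDM} then proved well-posedness locally in time, for Lipschitz kernels and $\inf|J(f_0)|>0$. Their solution continues as long as the flux stays away from zero. To our knowledge, no result covers the evolution after the flux has vanished.

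One would like to have, for every datum and every integrable kernel, a unique global solution with $J\ne0$ almost everywhere. We show that this is false, and we prove the following in its place. First, global weak solutions exist for all data and all kernels, including $\delta_0$, if the force is relaxed on $\{J=0\}$. Second, in $\bbr^d$ the relaxation is inactive for a class of kernels that contains the Gaussians and is residual in $L^1$. For these kernels and for rapidly decaying or generic data, \emph{every} solution has $J(\cdot,t)\ne0$ almost everywhere at \emph{every} positive time, even if $J(f_0)\equiv0$. Third, a weak-strong uniqueness principle holds in both domains. Examples show that ``almost everywhere'' cannot be improved to ``everywhere'', that uniqueness can be lost once $J$ vanishes, and that for some kernels the relaxation is unavoidable. We do not decide whether some solution with $J\neq0$ almost everywhere always exists for $K=\delta_0$, for the indicator of a ball, or for positive kernels on the torus.

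The relaxation is the one of Filippov \cite{Fil}. It has been used for other discontinuous alignment models by Carrillo, Choi, Hauray and Salem \cite{CCHS} and by Poyato \cite{Poy}. Compactness comes from velocity averaging \cite{GLPS,DL}, as in the work of Karper, Mellet and Trivisa \cite{KMT} on flocking. The main new estimate is Lemma \ref{lem-front}, which uses the exponential tilting familiar from large deviations. It says that, whatever the force, the particles far ahead in a given direction are moving in that direction. Hence the momentum $j$ cannot vanish identically.

Section 2 contains the notion of solution and the results. Section 3 gives the a priori estimates and the compactness lemma. Existence is proved in Section 4, the non-vanishing of the flux in Section 5, and uniqueness in Section 6. The counterexamples are in Section 7.

\section{Preliminaries and Main results}

\subsection{Weak solutions of the Kolmogorov-Vicsek model}
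We first fix the setting.

\medskip
$\bullet$ {\bf Notation}: We write $D=U\times\bbs^{d-1}$ and $\bbp_{\omega^\perp}=Id-\omega\otimes\omega$, and $\bbb$ is the closed unit ball of $\bbr^d$. For a measurable family $\sigma=(\sigma_{x,t})$ of probability measures on $\bbb$ we set
\[
V(\omega,\Omega)=\nu(\omega\cdot\Omega)\bbp_{\omega^\perp}\Omega,\qquad
F[\sigma](x,\omega,t)=\int_{\bbb}V(\omega,\Omega)\,d\sigma_{x,t}(\Omega).
\]
We also put $\nu_0=\max|\nu|$ and $\nu_1=\max|\nu'|+(d-1)\nu_0$.

\medskip
$\bullet$ {\bf Hypotheses ($\mathcal H$)}: The function $\nu$ is smooth on $[-1,1]$, and $K$ is a finite signed measure on $U$. The datum belongs to
\[
X=\{f_0\in (L^1\cap L^2)(D)\ :\ f_0\ge0\},
\]
which is a complete metric space for the norm of $L^1\cap L^2$.

\begin{definition}\label{def}
A \emph{weak solution} of \eqref{main} is a function $f\in C([0,\infty);X)$, with $\nabla_\omega f\in L^2(D\times(0,T))$ for all $T$, for which there is a family $\sigma$ as above with two properties. First,
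\begin{equation}\label{constraint}
\sigma_{x,t}=\delta_{J(f)/|J(f)|}\quad\text{for a.e. }(x,t)\text{ such that }J(f)(x,t)\ne0 .
\end{equation}
Second, with $F=F[\sigma]$ and for all $\phi\in C_c^\infty(D\times[0,\infty))$,
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_D\Big(f\partial_t\phi+f\omega\cdot\nabla_x\phi+fF\cdot\nabla_\omega\phi-\mu\nabla_\omega f\cdot\nabla_\omega\phi\Big)+\int_Df_0\,\phi(\cdot,0)=0 .
\end{equation}
The solution is \emph{non-degenerate} if $J(f)\ne0$ a.e. in $U\times(0,\infty)$.
\end{definition}

For a non-degenerate solution, $F$ is given almost everywhere by the formula in \eqref{main}, and \eqref{weak} is exactly the weak formulation of \cite{GK}. The definition also includes the conventions that set $\Omega=0$, or $\Omega$ equal to some unit vector, where $J=0$. Since $|\Omega|\le1$ on $\bbb$, condition \eqref{constraint} is equivalent to
\begin{equation}\label{constraint2}
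J(f)\cdot\int_\bbb\Omega\,d\sigma_{x,t}(\Omega)=|J(f)|\quad\text{a.e.}
\end{equation}

\subsection{Main results}

\begin{theorem}[\bf Existence for all kernels and all data]\label{thm-exist}
Assume $(\mathcal H)$, with $U=\bbr^d$ or $\bbt^d$. Then \eqref{main} has a global weak solution, for which the measures $\sigma_{x,t}$ are carried by the unit sphere. Every weak solution conserves mass. If $f_0\in L^p(D)$ with $1<p<\infty$, then
\begin{equation}\label{p-est}
\|f(t)\|_{L^p}^p+\frac{4\mu(p-1)}p\int_0^t\|\nabla_\omega f^{p/2}\|_{L^2}^2\,ds\le e^{p\nu_1t}\|f_0\|_{L^p}^p ,
\end{equation}
and if $f_0\in L^\infty(D)$, then
\begin{equation}\label{inf-est}
\|f(t)\|_{L^\infty}\le e^{\nu_1t}\|f_0\|_{L^\infty}.
\end{equation}
\end{theorem}

We next turn the a priori assumption into a conclusion. Let $\mathcal K$ be the set of $K\in L^1(\bbr^d)$ such that $K*h\ne0$ a.e. for every nonzero finite signed measure $h$ on $\bbr^d$.

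\begin{proposition}\label{prop-K}
The class $\mathcal K$ contains the Gaussians and the kernels $(1+|x|^2)^{-s}$ with $s>d/2$. It contains the convolution of a Gaussian with any nonzero compactly supported integrable function. Moreover, $\mathcal K$ is a dense $G_\delta$ subset of $L^1(\bbr^d)$, and the same holds within the radial kernels and within the nonnegative radial kernels.
\end{proposition}

\begin{theorem}[\bf Non-vanishing of the flux in $\bbr^d$]\label{thm-nonvanish}
Assume $(\mathcal H)$, $U=\bbr^d$ and $K\in\mathcal K$.
\begin{itemize}
\item[(i)] Suppose that $f_0\not\equiv0$ and that, for some $z\in\bbs^{d-1}$,
\begin{equation}\label{decay}
\int_De^{\lambda z\cdot x}f_0\,dxd\omega<\infty\quad\text{for all }\lambda>0 .
\end{equation}
Then every weak solution satisfies
\begin{equation}\label{nonvanish}
\big|\{x\in\bbr^d:\ J(f)(x,t)=0\}\big|=0\quad\text{for every }t>0 .
\end{equation}
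\item[(ii)] The same conclusion holds for all $f_0$ in a dense $G_\delta$ subset of $X$.
\end{itemize}
In both cases \eqref{main} has a global non-degenerate solution.
\end{theorem}

\begin{remark}\label{rem-decay}
Condition \eqref{decay} holds for data with Gaussian tails and for data supported in a half-space. It cannot be weakened to exponential decay. Indeed, let $\nu\equiv1$ and $\rho(x)=\exp(-\sqrt{1+|x|^2})$. By \eqref{sphere} below, $f=\rho(x)$ is a stationary weak solution with $J\equiv0$, where $\sigma$ is the Dirac mass at $\nabla\log\rho/(d-1)$. Constants play the same role on the torus.
\end{remark}

\begin{theorem}[\bf Weak-strong uniqueness]\label{thm-unique}
Assume $(\mathcal H)$, with $U=\bbr^d$ or $\bbt^d$. Let either $q=1$, or $1<q\le2$ and $K\in L^q(U)$, and let $q'$ be the conjugate exponent. Suppose that a weak solution $f$ satisfies
\[
w:=\frac{\|f(x,\cdot,t)\|_{L^2(\bbs^{d-1})}}{|J(f)(x,t)|}\in L^2(0,T;L^{q'}(U)),
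\]
with the convention $0/0=0$. Then every weak solution with the same datum equals $f$ on $[0,T]$.
\end{theorem}

The case $q=1$ contains the uniqueness theorem of \cite{GK}, and it imposes nothing on the second solution. For $K\in L^2(\bbr^d)$ and bounded compactly supported data, it is enough that $1/|J(f)|$ be locally square integrable on $\bbr^d\times[0,T]$. So the flux is allowed to have zeros.

\begin{theorem}[\bf Vanishing of the flux and non-uniqueness]\label{thm-counter}
Assume $(\mathcal H)$ and $\nu>0$.
\begin{itemize}
\item[(i)] Let $U=\bbr^d$ and $K(x)=e^{-|x|^2/2}$, and let $f_0\not\equiv0$ be compactly supported. Then for every weak solution and every $t>0$, the continuous field $J(f)(\cdot,t)$ has a zero. In particular no solution belongs to $\mathcal A$.
\item[(ii)] Let $U=\bbt^d$ with $d\ge3$. Let $K$ be even, and suppose that
\[
\kappa_k:=\int_{\bbt^d}\cos(kx_d)\,dK(x)>0\quad\text{for infinitely many }k\in\mathbb N .
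\]
Then there are a smooth positive datum, with $|J(f_0)|$ a positive constant, and a time $t_*>0$ with the following properties. All weak solutions coincide on $[0,t_*]$ and satisfy $J(f)(\cdot,t_*)\equiv0$. There are two distinct global non-degenerate solutions.
\item[(iii)] Let $U=\bbr^d$. There are a sign-changing radial kernel $K\in C_c^\infty(\bbr^d)$ and a smooth compactly supported datum, with $J(f_0)\neq0$ on its support, for which no weak solution is non-degenerate. Nor is there a weak solution in which $\Omega$ equals $0$, or a fixed unit vector, on $\{J=0\}$.
\end{itemize}
\end{theorem}

\begin{remark}
The hypothesis in (ii) holds for $\delta_0$ and for periodized Gaussians. It also holds for the indicator of a ball of radius $R<\pi$, since in that case $\kappa_k=c\,k^{-(d+1)/2}\big(\cos(kR-\frac{(d+1)\pi}4)+o(1)\big)$ with $c>0$.
\end{remark}

\subsection{Formulas for calculus on the sphere}
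For a tangent field $G$ we have $\int\psi\,\nabla_\omega\cdot G\,d\omega=-\int G\cdot\nabla_\omega\psi\,d\omega$. For $z\in\bbr^d$,
\begin{equation}\label{sphere}
\nabla_\omega(\omega\cdot z)=\bbp_{\omega^\perp}z,\qquad
\Delta_\omega(\omega\cdot z)=\nabla_\omega\cdot(\bbp_{\omega^\perp}z)=-(d-1)\,\omega\cdot z .
\end{equation}
Hence $\nabla_\omega\cdot V=\nu'(\omega\cdot\Omega)|\bbp_{\omega^\perp}\Omega|^2-(d-1)\nu(\omega\cdot\Omega)\,\omega\cdot\Omega$, and for every $\sigma$
\begin{equation}\label{F-bound}
|F[\sigma]|\le\nu_0,\qquad|\nabla_\omega\cdot F[\sigma]|\le\nu_1 .
\end{equation}

\section{A priori estimates and compactness lemma}

In this section $\sigma$ is given, and we study the linear problem
\begin{equation}\label{linear}
\partial_tf+\omega\cdot\nabla_xf=-\nabla_\omega\cdot(fF)+\mu\Delta_\omega f,\qquad F=F[\sigma],\qquad f(0)=f_0 .
\end{equation}
Its solvability is classical (compare \cite{Deg} and the appendix of \cite{GK}). The form we need is proved in the Appendix.

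\begin{lemma}\label{lem-linear}
Let $h_0\in L^2(D)$, and let $G\in L^2(D\times(0,T))$ be a tangent field. The problem
\begin{equation}\label{source}
\partial_th+\omega\cdot\nabla_xh=-\nabla_\omega\cdot G+\mu\Delta_\omega h,\qquad h(0)=h_0,
\end{equation}
has exactly one weak solution with $h,\nabla_\omega h\in L^2(D\times(0,T))$, and $h\in C([0,T];L^2(D))$. If $\beta\in C^2(\bbr)$ has bounded second derivative and $\beta(0)=\beta'(0)=0$, then
\begin{equation}\label{chain}
\int_D\beta(h(t))+\mu\int_0^t\!\!\int_D\beta''(h)|\nabla_\omega h|^2=\int_D\beta(h_0)+\int_0^t\!\!\int_D\beta''(h)\,G\cdot\nabla_\omega h .
\end{equation}
In particular,
\begin{equation}\label{energy}
\|h(t)\|_{L^2}^2+\mu\int_0^t\|\nabla_\omega h\|_{L^2}^2\le\|h_0\|_{L^2}^2+\frac1\mu\int_0^t\|G\|_{L^2}^2 .
\end{equation}
Problem \eqref{linear} with $f_0\in L^2(D)$ is uniquely solvable in the same class.
\end{lemma}

\begin{lemma}\label{lem-priori}
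Let $f_0\in X$, and let $f$ solve \eqref{linear}. Then $f\in C([0,\infty);X)$, mass is conserved, and \eqref{p-est} and \eqref{inf-est} hold. If $U=\bbr^d$, then for $R,\lambda>0$ and $z\in\bbs^{d-1}$,
\begin{equation}\label{speed}
\int_{|x|>R+t}f(t)\le\int_{|x|>R}f_0,\qquad
\int_De^{\lambda z\cdot x}f(t)\le e^{\lambda t}\int_De^{\lambda z\cdot x}f_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta$ be as in Lemma \ref{lem-linear}. Suppose that for some $r\ge2$ we have $\beta''(\theta s)\ge\theta^{r-2}\beta''(s)\ge0$ whenever $0<\theta\le1$. Integrating twice gives $s\beta'(s)\le r\beta(s)$. Thus $\gamma(s)=s\beta'(s)-\beta(s)$ satisfies $0\le\gamma\le(r-1)\beta$. For $G=fF$, the last term of \eqref{chain} equals $-\int_0^t\int_D\gamma(f)\,\nabla_\omega\cdot F$. By \eqref{F-bound} and Gronwall's inequality,
\[
\int_D\beta(f(t))+\mu\int_0^t\!\!\int_D\beta''(f)|\nabla_\omega f|^2\le e^{(r-1)\nu_1t}\int_D\beta(f_0).
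\]
The choice $\beta''(s)=\min(s_-,1)$, $r=3$, gives $f\ge0$. Next take
\[
\beta_n''(s)=p(p-1)\big(\min(|s|,n)+1/n\big)^{p-2},\qquad r=\max(p,2).
\]
Then $\beta_n(s)\to|s|^p$ and $\beta_n(s)\le C(s^2+|s|^p)$. Fatou's lemma on the left and dominated convergence on the right give \eqref{p-est}. Letting $p\to\infty$ gives \eqref{inf-est}.

For test functions independent of $\omega$, we have $\frac d{dt}\int\phi f=\int(\partial_t\phi+\omega\cdot\nabla_x\phi)f$. On the torus we take $\phi=1$. On $\bbr^d$ we take $\phi=\chi(|x|+t)$ and $\phi=\chi(|x|-t)$, where $\chi$ is a nonincreasing cutoff function. We obtain
\[
\int_Df(t)\le\int_Df_0,\qquad\int_{|x|<R+t}f(t)\ge\int_{|x|<R}f_0 .
\]
This gives conservation of mass and the first bound in \eqref{speed}. Together with continuity in $L^2$, it also gives continuity in $L^1$. Since $f$ is integrable, we may now use the bounded function $\phi=(e^{-\lambda z\cdot x}+1/n)^{-1}$, for which $|\nabla\phi|\le\lambda\phi$. Letting $n\to\infty$ gives the second bound.
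\end{proof}

By cutting off in $x$, we obtain the moment identity
\begin{equation}\label{moment}
\frac d{dt}\int_D\phi f=\int_D\big(\partial_t\phi+\omega\cdot\nabla_x\phi+F\cdot\nabla_\omega\phi+\mu\Delta_\omega\phi\big)f .
\end{equation}
It holds for smooth $\phi$ that are bounded together with their derivatives. Under \eqref{decay} it also holds for $\phi=e^{\lambda z\cdot x}\psi(\omega)$ with $\psi$ smooth. In both cases $\int_D\phi f$ is locally Lipschitz in $t$.

\begin{lemma}\label{lem-compact}
Let $f_n$ solve \eqref{linear} with families $\sigma^n$ and data $f_{0,n}\to f_0$ in $X$. Then there are a subsequence and a family $\sigma$ of probability measures on $\bbb$ with the following properties, where $f$ solves \eqref{linear} with $\sigma$ and $f_0$.
\begin{itemize}
\item[(a)] $\int\Phi\,d\sigma^n\rightharpoonup\int\Phi\,d\sigma$ weakly-$*$ in $L^\infty(U\times(0,\infty))$ for every $\Phi\in C(\bbb)$.
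\item[(b)] $f_n\to f$ in $L^1(D\times(0,T))$ and $J(f_n)\to J(f)$ in $L^1(U\times(0,T))$, for all $T$.
\item[(c)] $\int_D\phi f_n(t)\to\int_D\phi f(t)$ locally uniformly in $t$, for every $\phi\in C_c^\infty(D)$.
\end{itemize}
\end{lemma}

\begin{proof}
The families $\sigma^n$ are bounded in the dual of $L^1(U\times(0,\infty);C(\bbb))$. Let $\sigma$ be the weak-$*$ limit of a subsequence. Since $\bbb$ is compact, $\sigma$ is a family of probability measures. Then (a) holds, and $F_n:=F[\sigma^n]\rightharpoonup F[\sigma]$ weakly-$*$ in $L^\infty$.

Fix $\zeta\in C_c^\infty(\bbr^d\times(0,T))$ and let $g_n=\zeta f_n$, where $f_n$ is extended periodically if $U=\bbt^d$. Then
\[
(\partial_t+\omega\cdot\nabla_x)g_n=H_n+\nabla_\omega\cdot G_n,
\]
with $H_n=f_n(\partial_t+\omega\cdot\nabla_x)\zeta$ and $G_n=\zeta(\mu\nabla_\omega f_n-f_nF_n)$. By \eqref{p-est}, the functions $g_n$, $\nabla_\omega g_n$, $H_n$ and $G_n$ are bounded in $L^2$. We take the Fourier transform in $(x,t)$, with dual variables $(\xi,\tau)$, and set $r=|(\xi,\tau)|$ and $b(\omega)=(\tau+\omega\cdot\xi)/r$. Thus $|\nabla_\omega b|\le1$ and
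\[
irb\,\hat g_n=\hat H_n+\nabla_\omega\cdot\hat G_n .
\]
Let $0<\delta<1/8$. The set $\{|b|\le2\delta\}$ is empty if $|\xi|<r/2$. Otherwise it lies in a slab of width $8\delta$, so its measure on the sphere is at most $C\delta^{1/2}$.

Let $\eta$ be a smooth cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For smooth $\psi(\omega)$ we write $\psi=\psi\,\eta(b/\delta)+\psi\,(1-\eta(b/\delta))$. We use the Cauchy-Schwarz inequality for the first part. For the second we test the equation with $\psi(1-\eta(b/\delta))/(irb)$, whose $C^1$ norm is at most $C/(r\delta^2)$. This gives
\[
\Big|\int\hat g_n\psi\,d\omega\Big|\le C\delta^{1/4}\|\hat g_n\|_{L^2_\omega}+\frac C{r\delta^2}\big(\|\hat H_n\|_{L^2_\omega}+\|\hat G_n\|_{L^2_\omega}\big).
\]
Choosing $\delta=r^{-4/9}$ for large $r$, we see that $\int g_n\psi\,d\omega$ is bounded in $H^{1/9}(\bbr^{d+1})$. It has fixed compact support, so it is precompact in $L^2$. We apply this to each spherical harmonic $\psi$. The harmonics of degree larger than $l$ contribute at most $C/l$ to the $L^2$ norm of $g_n$, because $\nabla_\omega g_n$ is bounded. Hence $(g_n)$ is precompact in $L^2$.

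By conservation of mass and \eqref{speed}, $(f_n)$ is therefore precompact in $L^1(D\times(0,T))$. Let $f$ be the limit of a diagonal subsequence. Then $\nabla_\omega f_n\rightharpoonup\nabla_\omega f$ in $L^2$, and $f_nF_n\to fF[\sigma]$ in distributions. So $f$ is the solution of \eqref{linear}. The convergence of $J(f_n)$ follows because $K$ is a finite measure. Finally, the functions in (c) are equi-Lipschitz by \eqref{moment}, and they converge in $L^1(0,T)$ by (b).
\end{proof}

\section{Proof of Existence - Theorem \ref{thm-exist}}

\subsection{Construction of approximate solutions}
We delay the flux, so that only linear problems have to be solved. Let $N(J)=J/|J|$ for $J\ne0$, and let $N(0)=e_1$. For $n\ge1$, let $f_n$ solve \eqref{linear} with $\sigma^n=\delta_{\Omega_n}$, where
\[
\Omega_n=N(\tilde J_n),\qquad
\tilde J_n(x,t)=\begin{cases}0,&t<1/n,\\ J(f_n)(x,t-1/n),&t\ge1/n.\end{cases}
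\]
On each interval $[i/n,(i+1)/n)$ the field $\Omega_n$ is determined by the earlier values of $f_n$. Thus Lemmas \ref{lem-linear} and \ref{lem-priori} define $f_n$ for all times.

\subsection{Passing to the limit as $n\to\infty$}
Let $f$ and $\sigma$ be given by Lemma \ref{lem-compact}. By (b) and the continuity of translations in $L^1$, we have $\tilde J_n\to J(f)$ in $L^1(U\times(0,T))$. By (a), $\Omega_n\rightharpoonup\int\Omega\,d\sigma$ weakly-$*$. We may therefore pass to the limit in the identity
\[
\tilde J_n\cdot\Omega_n=|\tilde J_n| ,
\]
and we obtain \eqref{constraint2}. So $f$ is a weak solution. Taking $\Phi(\Omega)=|\Omega|^2$ in (a) shows that $\sigma$ is carried by the unit sphere. Every weak solution solves a problem of the form \eqref{linear}, so the estimates follow from Lemma \ref{lem-priori}. \qed

\begin{remark}\label{rem-closed}
The same passage to the limit in \eqref{constraint2} gives a stability property. If the $f_n$ in Lemma \ref{lem-compact} are weak solutions of \eqref{main}, then so is $f$. It also applies to the regularization $\Omega_\eps=J/(|J|+\eps)$ of \cite{GK}, since $|J|-\eps\le J\cdot\Omega_\eps\le|J|$. Thus Theorem \ref{thm-nonvanish} covers all limit points of that scheme.
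\end{remark}

\section{Proof of Non-vanishing - Theorem \ref{thm-nonvanish}}

\subsection{The direction of the leading particles}
The following estimate uses nothing about the force except the bound $|F|\le\nu_0$.

\begin{lemma}\label{lem-front}
Let $U=\bbr^d$, and let $f$ solve \eqref{linear} with a nonzero datum $f_0\in X$ satisfying \eqref{decay}. Set
\[
m_\lambda(t)=\int_De^{\lambda z\cdot x}f(t),\qquad
u_\lambda(t)=\frac1{m_\lambda(t)}\int_D(1-\omega\cdot z)\,e^{\lambda z\cdot x}f(t).
\]
There is $C=C(d,\mu,\nu_0)$ such that, for $\lambda\ge\mu$ and $0<\tau\le t$,
\begin{equation}\label{front}
0\le u_\lambda(t)\le C\Big(\tau+\frac1{\sqrt\lambda}+\frac{\log(2+\lambda)}{\tau\sqrt\lambda}\Big).
\end{equation}
In particular, for each $t>0$ we have $u_\lambda(t)\to0$ as $\lambda\to\infty$, uniformly in $z$, $f_0$ and $\sigma$.
\end{lemma}

\begin{proof}
Write $c=\omega\cdot z$, and let $\langle\cdot\rangle$ denote the average against the probability density $e^{\lambda z\cdot x}f(t)/m_\lambda(t)$. Thus $u_\lambda=1-\langle c\rangle$.

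\emph{Step 1: a one-sided bound on $u_\lambda'$.} By \eqref{moment} and \eqref{sphere},
\begin{equation}\label{logm}
\frac d{dt}\log m_\lambda=\lambda(1-u_\lambda),
\end{equation}
and
\[
\frac d{dt}\langle c\rangle=\lambda\big(\langle c^2\rangle-\langle c\rangle^2\big)+\langle F\cdot z\rangle-\mu(d-1)\langle c\rangle .
\]
The term containing $\lambda$ is a variance, so it is nonnegative. Hence $u_\lambda'\le C_1:=\nu_0+\mu(d-1)$, and
\begin{equation}\label{oneside}
u_\lambda(t)\le C_1\tau+\frac1\tau\int_{t-\tau}^tu_\lambda(s)\,ds .
\end{equation}

\emph{Step 2: a subsolution on the sphere.} Let $N=\sqrt{32\lambda/\mu}\ge2$, and set $y=1+c+1/N$ and $\psi=y^N$. By \eqref{sphere} and Young's inequality,
\begin{align*}
\frac{\Delta_\omega\psi}\psi&=N(N-1)\frac{1-c^2}{y^2}-(d-1)N\frac cy,\\
\frac{|F\cdot\nabla_\omega\psi|}\psi&\le\frac{\mu N^2}4\,\frac{1-c^2}{y^2}+\frac{\nu_0^2}\mu .
\end{align*}
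Since $N(N-1)\ge N^2/2$, it follows that
\[
\frac{\mu\Delta_\omega\psi+F\cdot\nabla_\omega\psi}\psi\ge\frac{\mu N^2}4\,\frac{1-c^2}{y^2}-\mu(d-1)N\frac cy-\frac{\nu_0^2}\mu .
\]
If $1+c\ge1/N$, then $y\le2(1+c)$, so $(1+c)/y^2\ge1/8$. Also $c/y\le1$. If $1+c<1/N$, then $c\le-1/2$ and $y\le2/N$, so the middle term is at least $\mu N^2/4$. In both cases the right-hand side is at least
\[
\frac{\mu N^2}{32}(1-c)-C_2=\lambda(1-c)-C_2,\qquad C_2:=\mu(d-1)N+\frac{\nu_0^2}\mu .
\]
Therefore
\[
\lambda c\,\psi+F\cdot\nabla_\omega\psi+\mu\Delta_\omega\psi\ge(\lambda-C_2)\psi .
\]

\emph{Step 3: conclusion.} By \eqref{moment} and Step 2, the function $M(t)=\int_D\psi\,e^{\lambda z\cdot x}f(t)$ satisfies $M'\ge(\lambda-C_2)M$. Since $\max\psi/\min\psi=(2N+1)^N$, we get
\[
\log\frac{m_\lambda(t)}{m_\lambda(t-\tau)}\ge(\lambda-C_2)\tau-N\log(2N+1).
\]
In view of \eqref{logm}, this says that
\[
\frac1\tau\int_{t-\tau}^tu_\lambda(s)\,ds\le\frac{C_2}\lambda+\frac{N\log(2N+1)}{\lambda\tau}.
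\]
Inserting this in \eqref{oneside} proves \eqref{front}. For the last assertion, let $\lambda\to\infty$ and then $\tau\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-K}}
Suppose that $K\in L^1$ extends to a bounded holomorphic function on a tube $\bbr^d+i\{|y|<r\}$, and that $\hat K\ne0$ on a dense set. For a nonzero finite measure $h$, the function $K*h$ is real analytic. It is not identically zero, because $\hat h$ is continuous and not identically zero. Its zero set is therefore negligible, and $K\in\mathcal K$.

This applies to Gaussians. It applies to $(1+|x|^2)^{-s}$, which is a positive superposition of Gaussians and is bounded and holomorphic on the tube with $r=1/2$. It also applies to the convolution of a Gaussian with a nonzero compactly supported $K_0\in L^1$, since $\hat K_0$ is analytic. These convolutions are dense in each of the three sets of kernels named in the proposition.

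It remains to show that $\mathcal K$ is a $G_\delta$ set. Let $(\phi_l)$ be a dense sequence in $C_0(\bbr^d)$. The sets of measures
\[
\mathcal M_l=\Big\{h:\ \|h\|_{TV}\le1,\ \Big|\int\phi_l\,dh\Big|\ge1\Big\}
\]
are weakly-$*$ compact, and their union consists of all nonzero measures of norm at most one. Hence the complement of $\mathcal K$ is the union of the sets
\[
E_{l,n}=\big\{K:\ |\{x:|x|<n,\ K*h(x)=0\}|\ge1/n\ \text{ for some }h\in\mathcal M_l\big\}.
\]
We check that $E_{l,n}$ is closed. Let $K_i\in E_{l,n}$ converge to $K$ in $L^1$, with associated measures $h_i$. We may assume that $h_i\rightharpoonup h\in\mathcal M_l$. For $K'\in C_c(\bbr^d)$, we have $K'*h_i\to K'*h$ pointwise and boundedly. Approximating $K$ by such $K'$ gives $K_i*h_i\to K*h$ in $L^1_{loc}$, and hence a.e. along a subsequence. The points of $\{|x|<n\}$ that are zeros of infinitely many $K_i*h_i$ in this subsequence form a set of measure at least $1/n$. The function $K*h$ vanishes a.e. on this set, so $K\in E_{l,n}$. \qed

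\subsection{Proof of Theorem \ref{thm-nonvanish}}
Since $K\in\mathcal K$, property \eqref{nonvanish} follows once we know that $j(f)(\cdot,t)\not\equiv0$ for every $t>0$.

(i) Fix $t>0$. By Lemma \ref{lem-front}, for large $\lambda$,
\[
\int_{\bbr^d}e^{\lambda z\cdot x}\,z\cdot j(f)(x,t)\,dx=m_\lambda(t)\,(1-u_\lambda(t))>0 .
\]
Hence $j(f)(\cdot,t)\not\equiv0$.

(ii) Let $Z_n\subset X$ be the set of data for which some weak solution has $j(f)(\cdot,t)\equiv0$ at some time $t\in[1/n,n]$. By Remark \ref{rem-closed} and Lemma \ref{lem-compact}(c), the set $Z_n$ is closed. By the proof of (i), it contains no nonzero compactly supported datum, and such data are dense in $X$. Baire's theorem shows that $X\setminus\bigcup_nZ_n$ is a dense $G_\delta$ set.

The last assertion follows from Theorem \ref{thm-exist} and Fubini's theorem. \qed

\section{Proof of Uniqueness - Theorem \ref{thm-unique}}

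Let $g$ be a second weak solution, and let $F_f$ and $F_g$ be the two forces. The difference $h=f-g$ solves \eqref{source} with $h_0=0$ and
\[
G=hF_g+f(F_f-F_g).
\]
Let $L$ be a Lipschitz constant of $V(\omega,\cdot)$ on $\bbb$, uniform in $\omega$. We claim that a.e. on $\{J(f)\ne0\}$,
\[
|F_f-F_g|\le2L\,\frac{|J(f)-J(g)|}{|J(f)|}.
\]
Where $J(g)\ne0$, this follows from the inequality $\big|a/|a|-b/|b|\big|\le2|a-b|/|a|$. Where $J(g)=0$, it holds because $\bbb$ has diameter $2$. On $\{J(f)=0\}$ we have $f=0$ a.e., since $w$ is finite a.e.

Define $s$ by $1/s=1/q-1/2$. The inequalities of H\"older and Young give
\[
\|f(F_f-F_g)\|_{L^2(D)}\le2L\|w\|_{L^{q'}(U)}\|K*j(h)\|_{L^s(U)}\le C\|w\|_{L^{q'}(U)}\|h\|_{L^2(D)} .
\]
By \eqref{energy},
\[
\|h(t)\|_{L^2}^2\le C\int_0^t\big(1+\|w(\tau)\|_{L^{q'}}^2\big)\|h(\tau)\|_{L^2}^2\,d\tau ,
\]
and Gronwall's inequality gives $h=0$ on $[0,T]$. \qed

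\section{Proof of Vanishing and Non-uniqueness - Theorem \ref{thm-counter}}

\subsection{Zeros of the flux for the Gaussian kernel}
Fix $t>0$. By \eqref{speed}, $f(t)$ is supported in $\{|x|\le R\}$ for some $R$. For $z\in\bbs^{d-1}$ we have $K(\lambda z-y)=K(\lambda z)e^{\lambda z\cdot y}K(y)$. Since $e^{-R^2/2}\le K\le1$ on the support,
\begin{align*}
z\cdot J(f)(\lambda z,t)&=K(\lambda z)\int_De^{\lambda z\cdot y}K(y)\big(1-(1-\omega\cdot z)\big)f(y,\omega,t)\,dyd\omega\\
&\ge K(\lambda z)\,m_\lambda(t)\big(e^{-R^2/2}-u_\lambda(t)\big).
\end{align*}
By Lemma \ref{lem-front}, for large $\lambda$ this is positive for all $z$. So $J(f)(\cdot,t)$ points outward on the sphere of radius $\lambda$. By Brouwer's theorem it has a zero inside. This proves (i).

\subsection{Helical solutions}
We prove (ii) with solutions that are invariant under screw motions. Helical solutions of a related hydrodynamic model appear in \cite{DDN}.

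\emph{Step 1: reduction to the sphere.} Let $R_\theta$ be the rotation by $\theta$ in the $(e_1,e_2)$-plane. For an integer $k$ with $\kappa_k>0$, we look for
\[
f(x,\omega,t)=g(R_{-kx_d}\omega,t),\qquad\Omega(x,t)=s(t)R_{kx_d}e_1,\qquad s(t)\in\{-1,1\}.
\]
In the variable $v=R_{-kx_d}\omega$, the linear equation \eqref{linear} with $\sigma=\delta_\Omega$ becomes
\begin{equation}\label{helix}
\partial_tg=kv_d\,(v_1\partial_{v_2}-v_2\partial_{v_1})g-\nabla_v\cdot\big(gV(v,se_1)\big)+\mu\Delta_vg .
\end{equation}
For constant $s$, this is a uniformly parabolic equation on $\bbs^{d-1}$ with smooth coefficients. It preserves smooth positive probability densities.

Call $g$ \emph{symmetric} if it is invariant under $(v_2,v_d)\mapsto(-v_2,-v_d)$ and under each reflection $v_i\mapsto-v_i$ with $3\le i\le d-1$. Equation \eqref{helix} preserves this property. For symmetric $g$, since $K$ is even,
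\[
J(f)(x,t)=\kappa_k\,m(t)\,R_{kx_d}e_1,\qquad m(t):=\int v_1g\,dv .
\]
Thus $f$ is a non-degenerate solution of \eqref{main} if $s(t)m(t)>0$ for a.e. $t$. Moreover $m'=\Lambda_{s}$, where
\[
\Lambda_\pm(t)=\int\Big(kv_2v_d\pm\nu(\pm v_1)(1-v_1^2)-\mu(d-1)v_1\Big)g(v,t)\,dv .
\]
Since $\nu>0$,
\begin{equation}\label{gap}
\Lambda_+-\Lambda_-=\int\big(\nu(v_1)+\nu(-v_1)\big)(1-v_1^2)\,g\,dv>0 .
\end{equation}

\emph{Step 2: a tangential zero.} Take $s\equiv1$, and let $T_k=4\pi/k$. For $t_0\in[0,T_k]$, we test \eqref{helix} on $[0,t_0]$ with
\[
v_1\cos(k(t_0-t)v_d)+v_2\sin(k(t_0-t)v_d).
\]
The time derivative of this function cancels the contribution of the first term on the right of \eqref{helix}. Its $C^2$ norm in $v$ is bounded independently of $k$. Therefore, for an initial probability density $g_0$,
\begin{equation}\label{free}
\Big|m(t_0)-\int\big(v_1\cos(kt_0v_d)+v_2\sin(kt_0v_d)\big)g_0\,dv\Big|\le\frac Ck .
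\end{equation}

Choose smooth positive symmetric probability densities $g^0$ and $g^1$ that are weakly close to $\delta_{e_1}$ and to $\frac12(\delta_{p_+}+\delta_{p_-})$ respectively, where $p_\pm=\frac{\sqrt3}2e_1\pm\frac12e_d$. Then fix a large $k$ with $\kappa_k>0$. By \eqref{free}, we can arrange that the corresponding moments satisfy
\[
|m^0(t)-1|\le\tfrac12,\qquad\big|m^1(t)-\tfrac{\sqrt3}2\cos(kt/2)\big|\le\tfrac12\qquad\text{on }[0,T_k].
\]
The datum $(1-\theta)g^0+\theta g^1$, with $0\le\theta\le1$, has moment $m^\theta=(1-\theta)m^0+\theta m^1$. This moment is positive at $0$ and at $T_k$. Its minimum over $[0,T_k]$ is positive for $\theta=0$ and negative for $\theta=1$. We fix $\theta$ for which the minimum is zero, and this defines $f_0$.

Write $m=m^\theta$, and let $t_*\in(0,T_k)$ be its first zero. Then
\[
m\ge0\ \text{ on }[0,T_k],\qquad\Lambda_+(t_*)=m'(t_*)=0 .
\]
The operator in \eqref{helix} is a first order perturbation of $\mu\Delta_v$, so it generates an analytic semigroup on $L^2(\bbs^{d-1})$. Hence $m$ is analytic for $t>0$ and has finitely many zeros in $[0,T_k]$.

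\emph{Step 3: global continuation.} A symmetric solution can be continued by the following rule. While $m\ne0$, use $s=\operatorname{sign}m$. At a zero of $m$, choose $s=1$ if $\Lambda_+>0$, and choose $s=-1$ otherwise. In the second case $\Lambda_-<0$ by \eqref{gap}. In both cases $sm>0$ immediately afterwards.

We claim that the successive zeros $t_n$ cannot accumulate at a finite time. If $s=1$ on $(t_n,t_{n+1})$, then $\Lambda_+(t_{n+1})\le0$. If $s=-1$ there, then $\Lambda_+(t_{n+1})>\Lambda_-(t_{n+1})\ge0$. So the signs alternate, and by Rolle's theorem both $\Lambda_+$ and $\Lambda_-$ vanish somewhere in $[t_n,t_{n+2}]$. The functions $\Lambda_\pm$ are uniformly Lipschitz in time, being moments of $g$ against fixed smooth functions. On bounded time intervals the gap \eqref{gap} is bounded below, because $g$ has unit mass and is bounded by \eqref{inf-est}. Thus $t_{n+2}-t_n$ is bounded below on bounded time intervals, and the claim follows.

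\emph{Step 4: conclusion.} For the first solution, keep $s=1$ on $[0,T_k]$ and then apply the rule. For the second, apply the rule from $t=0$. It selects $s=-1$ at $t_*$. Both solutions are global, and their fluxes vanish only at a locally finite set of times. They differ just after $t_*$, where $m\ge0$ for the first and $m<0$ for the second.

For $T<t_*$, these solutions are bounded on $[0,T]$ and $|J|=\kappa_km$ is bounded below there. By Theorem \ref{thm-unique} with $q=1$, every weak solution agrees with them on $[0,T]$. By continuity in time it agrees with them on $[0,t_*]$. This proves (ii).

\subsection{A kernel for which the relaxation is necessary}
Let $0<\kappa\le1$. Let $K\in C_c^\infty(\bbr^d)$ be radial, with $K=-1$ for $|x|\le1$ and $K=\kappa$ for $2\le|x|\le4$. Take
\[
f_0=\chi(x)g_1(\omega)+\chi(x-3e_1)g_2(\omega).
\]
Here $\chi$ is a smooth probability density supported in $\{|x|\le1/4\}$, $g_1$ is the uniform probability density, and $g_2$ is a smooth probability density with mean $b\ne0$.

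Let $f$ be any weak solution, with force $F$. Write $f=f_1+f_2$, where the $f_i$ solve \eqref{linear} with this force and with the two pieces of $f_0$ as data. For $t\le1/4$, by \eqref{speed}, they are supported in the balls $B_1$ and $B_2$ of radius $1/2$ centered at $0$ and $3e_1$. Set $j_i=\int_D\omega f_i$ and $a_i=\int_DFf_i$. The flux is constant in $x$ on each ball, with values
\[
J_1=-j_1+\kappa j_2,\qquad J_2=-j_2+\kappa j_1 .
\]
By \eqref{moment}, $j_i'=a_i-\mu(d-1)j_i$, and $|a_i|\le\nu_0$. In particular
\begin{equation}\label{J1}
J_1'=-a_1+\kappa a_2-\mu(d-1)J_1 .
\end{equation}

Each $f_i$ has unit mass, is supported in $B_i$, and is bounded independently of $\kappa$ by \eqref{inf-est}. So there is $c_0>0$, independent of $\kappa$, such that
\begin{equation}\label{c0}
\int_DV(\omega,\Omega)\cdot\Omega\,f_i=\int_D\nu(\omega\cdot\Omega)\big(1-(\omega\cdot\Omega)^2\big)f_i\ge c_0
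\end{equation}
for every constant unit vector $\Omega$ and all $t\le1/4$. Suppose that $\kappa\nu_0\le c_0/2$. Then \eqref{J1} and \eqref{c0} give $|J_1|'\le-c_0/2$ at almost every time at which $J_1\ne0$. Since $J_1(0)=\kappa b$, it follows that $J_1=0$ on $[2\kappa/c_0,1/4]$.

On the other hand, $J_2(0)=-b$ and $J_2'$ is bounded independently of $\kappa$. So $J_2\ne0$ on some interval $[0,t_2]$, with $0<t_2\le1/4$ independent of $\kappa$. Fix $\kappa$ so small that $I=(2\kappa/c_0,t_2)$ is nonempty. Then $J(f)=0$ on $B_1\times I$, so $f$ is degenerate. By \eqref{J1}, $a_1=\kappa a_2$ a.e. on $I$. Using \eqref{c0} for $i=2$, we obtain
\[
0<\kappa c_0\le|a_1|\le c_0/2\quad\text{a.e. on }I .
\]
The choice $\Omega=0$ on $\{J=0\}$ would give $a_1=0$. A fixed unit vector would give $|a_1|\ge c_0$ by \eqref{c0}. Both are impossible, and (iii) is proved. \qed

\section{Conclusion}
The Kolmogorov-Vicsek equation has global weak solutions without any assumption on the flux. In $\bbr^d$, for Gaussian or generic kernels and for rapidly decaying or generic data, all of them solve the equation with $\Omega=J/|J|$ almost everywhere. Zeros of the flux do occur, and they can destroy uniqueness.

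Three questions remain open. The first is whether at least one non-degenerate solution exists for every positive datum when $K=\delta_0$ or $K$ is the indicator of a ball. The second is the same question for positive analytic kernels, on the torus or with slowly decaying data. By Remark \ref{rem-decay}, a positive answer to either requires a selection among solutions. The third is whether uniqueness holds for generic data.

\appendix
\section{Proof of Lemma \ref{lem-linear}}

Let $h$ be a weak solution of \eqref{source} with $h,\nabla_\omega h\in L^2$, and let $h^\eta$ be its mollification in $x$. Then $h^\eta$ solves \eqref{source} with $h_0^\eta$ and $G^\eta$. Since $\nabla_xh^\eta\in L^2$, we have
\[
h^\eta\in L^2(U\times(0,T);H^1(\bbs^{d-1})),\qquad\partial_th^\eta\in L^2(U\times(0,T);H^{-1}(\bbs^{d-1})).
\]
Therefore $h^\eta\in C([0,T];L^2(D))$, and the usual chain rule for such functions applies. The transport term integrates to zero, so \eqref{chain} holds for $h^\eta$. Taking $\beta(s)=s^2$ gives \eqref{energy} for $h^\eta$.

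Applied to $h^\eta-h^{\eta'}$, estimate \eqref{energy} shows that $h^\eta$ converges in $C([0,T];L^2(D))$. Also $\nabla_\omega h^\eta\to\nabla_\omega h$ and $G^\eta\to G$ in $L^2$, and $\beta''$ is bounded and continuous. So \eqref{chain} and \eqref{energy} pass to the limit. This also proves uniqueness.

For existence, we take the Fourier transform in $x$. For each frequency $\xi$, the problem
\[
\partial_t\hat h+i\,\omega\cdot\xi\,\hat h=-\nabla_\omega\cdot\hat G+\mu\Delta_\omega\hat h,\qquad\hat h(0)=\hat h_0,
\]
is a parabolic equation on the sphere with a bounded potential. It has a unique variational solution \cite{LM}. This solution depends continuously on $\xi$ and on the data, and hence measurably on $\xi$. The potential is imaginary, so \eqref{energy} holds for each $\xi$. Plancherel's theorem then gives a solution of \eqref{source}.

Finally, consider the map that sends $f$ to the solution of \eqref{source} with $h_0=f_0$ and $G=fF$. By \eqref{energy} and \eqref{F-bound}, it is a contraction on $C([0,\tau];L^2(D))$ if $\tau\nu_0^2<\mu$. Repeating the argument on consecutive intervals gives the unique solution of \eqref{linear}. \qed

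\end{document}
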